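# A Short Proof for Touring Disjoint Disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given two points and $n$ disjoint disks in the plane, we seek a path between the points that meets the disks in a prescribed order and is within a factor $1+\epsilon$ of the shortest. Qi, Qi, and Chen solved this problem in $\mathcal O\big(\frac{n}{\sqrt\epsilon}\log\frac1\epsilon+\frac1\epsilon\big)$ time. We give a short, elementary proof of their theorem. The resulting algorithm is deterministic and runs in $\mathcal O\big(\frac{n}{\sqrt\epsilon}\log\frac1\epsilon\big)$ time. It uses the fact that the value function of the natural dynamic program is convex, so that $\mathcal O(1/\sqrt\epsilon)$ tangent planes per disk describe it well enough.

## 1 Introduction

In the *touring regions problem*, a path with fixed endpoints must meet regions $R_1,\dots,R_n$ in order and be as short as possible. This paper treats disjoint disks of arbitrary radii.

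For disjoint convex polygons with $|V|$ vertices in total, Dror et al. [5] gave an exact algorithm, and Tan and Jiang [14] reduced its running time to $\mathcal O(|V|n)$. Polishchuk and Mitchell [9] modeled the problem for disks, among other shapes, as a second-order cone program. More recently, Casel et al. [3] studied orthogonal polygons in the $L_1$ metric, where piecewise linear distance functions can be propagated exactly.

The closest work is that of Qi, Qi, and Chen [12], whose main theorem is the $\mathcal O\big(\frac{n}{\sqrt\epsilon}\log\frac1\epsilon+\frac1\epsilon\big)$ bound for disjoint disks. We know of no other proof of it. Their argument has three parts.

- Each circle is replaced by a point set that becomes denser toward the neighboring disks. The rounding error is bounded using the reflection law for optimal tours and a four-case estimate.
- The accuracy of each point set depends on the rank of the disk's radius. The two largest disks are handled separately, using a constant-factor approximation computed beforehand.
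- The transitions between point sets use a reduction of Aggarwal and Klawe [1] and Chan's randomized algorithm for partial Monge matrices [4].

The proof below needs none of these steps.

### 1.1 Formal problem description

**Definition 1 (Touring problem).** The input consists of points $p_0,p_{n+1}\in\mathbb R^2$, compact regions $R_1,\dots,R_n\subset\mathbb R^2$, and $0<\epsilon\le\frac12$. A *tour* is a choice of points $p_i\in R_i$ for $1\le i\le n$, and its length is $\sum_{i=0}^n\|p_i-p_{i+1}\|$. The minimum length is denoted $OPT$. The task is to output a tour of length at most $(1+\epsilon)OPT$.

As in [12], the instance is *disjoint* if $\{p_0\},R_1,\dots,R_n,\{p_{n+1}\}$ are pairwise disjoint. A disk $R_i$ is specified by its center $c_i$ and radius $r_i>0$.

We use the real RAM with arithmetic, comparisons, and square roots. The only external algorithms we need are two textbook routines.

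- **(A)** The intersection of $m$ halfspaces in $\mathbb R^3$ has $\mathcal O(m)$ vertices, edges, and facets. These and their incidences can be computed deterministically in $\mathcal O(m\log m)$ time [10, 11].
- **(B)** If the vertices of a convex $m$-gon are stored in cyclic order, binary search finds its two tangents through an exterior point in $\mathcal O(\log m)$ time [11].

### 1.2 Summary of results

**Theorem 2.** *A $(1+\epsilon)$-approximate tour of $n$ disjoint disks can be computed deterministically in $\mathcal O\big(\frac{n}{\sqrt\epsilon}\log\frac1\epsilon\big)$ time.*

This implies the main theorem of [12], and removes both its additive term and its use of randomness.

| Runtime for disjoint disks | Method | Source |
|---|---|---|
| $\mathcal O\big(n^{3.5}\log\frac1\epsilon\big)$ | Cone programming | [9], as applied in [12] |
| $\mathcal O\big(\frac n{\sqrt\epsilon}\log\frac1\epsilon+\frac1\epsilon\big)$, expected | Non-uniform point sets | [12] |
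| $\mathcal O\big(\frac n{\sqrt\epsilon}\log\frac1\epsilon\big)$, worst case | Tangent planes | **Theorem 2** |

### 1.3 Organization of the paper

Section 2 tours convex polygons with an additive error proportional to their total perimeter. Section 3 replaces the disks by polygons of total perimeter $\mathcal O(OPT)$ and deduces Theorem 2.

### 1.4 Summary of techniques

**Tangent planes (Section 2).** The length of the shortest path that visits the first $i$ regions and ends at $y$ is a convex function of $y$. On the boundary of the next region, $\mathcal O(k)$ tangent planes approximate it to within $1/k^2$ times the perimeter. This holds however close the regions are, so nearly touching disks need no special care.

Approximating value functions by tangent planes is the idea of dual dynamic programming [8]. Piecewise linear convex value functions also underlie approximation schemes such as that of Halman and Nannicini [7]. The $1/k^2$ rate for a convex function on an interval is known from the sandwich algorithm [2, 13], and Lemma 4 is a variant for polygon boundaries. Lemma 3 plays the role of the last-step shortest path maps of [5].

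**Packing and windows (Section 3).** A path that meets three disjoint disks cannot be much shorter than the smallest of their radii. We use this to confine each point of an optimal tour to a small window. The packing observation comes from [12], where the unit-disk case is credited to a programming contest. The idea of anchoring the tour at the smallest of a few consecutive regions also comes from [12]. Approximating a planar convex body by a polygon with $\mathcal O(1/\sqrt\epsilon)$ vertices is classical [6] and appears in [12] as well. We prove what we need from scratch.

## 2 Convex polygons

Fix an integer $k\ge4$. In this section, a *polygon* is a convex polygon with nonempty interior and at most $k+1$ vertices, given in cyclic order. We write $\operatorname{per}(P)$ for its perimeter.

### 2.1 Techniques

#### 2.1.1 Visiting one polygon

**Lemma 3 (One step).** *Let $P$ be a polygon, and let $g$ be the maximum of $\mathcal O(k)$ given affine functions on $\mathbb R^2$ whose gradients have norm at most $1$. Define*
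$$F(y)=\min_{p\in P}\big(g(p)+\|p-y\|\big).$$

1. *$F$ is convex. It is differentiable at every $y\notin P$, with $\nabla F(y)=(y-p)/\|y-p\|$ for any minimizer $p$.*
2. *After $\mathcal O(k\log k)$ preprocessing time, for any $y\notin P$ we can find a minimizer $p\in\partial P$, together with $F(y)$ and $\nabla F(y)$, in $\mathcal O(\log k)$ time.*

*Proof.* **Part 1.** The expression $g(p)+\|p-y\|$ is jointly convex in $(p,y)$, so $F$ is convex. Let $p$ be a minimizer for $y\notin P$. The function $y'\mapsto g(p)+\|p-y'\|$ is at least $F$ everywhere, equals $F$ at $y$, and is differentiable at $y$. Its gradient at $y$ is therefore the only subgradient of $F$ there, which proves the claim.

**Part 2.** Use (A) to compute the polyhedron $\{(p,h):p\in P,\ h\ge g(p)\}$. The lower edges of its vertical facets form the graph of $g$ over $\partial P$. They divide $\partial P$ into $\mathcal O(k)$ segments, called *pieces*, on each of which $g$ is affine. Store the pieces in cyclic order, with the values of $g$ at their endpoints.

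Given $y\notin P$, put $\phi(p)=g(p)+\|p-y\|$. Let $\Gamma$ be the chain of edges visible from $y$, meaning those whose lines strictly separate $y$ from the interior of $P$. We find the ends of $\Gamma$ by (B). A ray from $y$ that meets $P$ meets $\Gamma$ exactly once, at its first point in $P$.

Since $g$ is $1$-Lipschitz, $\phi$ does not increase when a point moves straight toward $y$. Hence the minimum of $\phi$ over $P$ is attained on $\Gamma$.

Now let $a,b,c$ be distinct points in this order along $\Gamma$. The ray from $y$ through $b$ crosses the segment $ac$ at a point $q=\lambda a+(1-\lambda)c\in P$ with $0<\lambda<1$. The point $q$ lies at or beyond $b$, so by convexity
$$\phi(b)\le\phi(q)\le\lambda\phi(a)+(1-\lambda)\phi(c).$$
In particular, $\phi(a)\le\phi(b)$ implies $\phi(b)\le\phi(c)$, and symmetrically with $a$ and $c$ exchanged.

This permits binary search over the pieces of $\Gamma$. Take the middle piece, name its endpoints $a,b$ so that $\phi(a)\le\phi(b)$, and record the best point of that piece. No point beyond $b$ is better than $b$, so discard the piece and everything beyond $b$. After $\mathcal O(\log k)$ rounds no pieces remain, and the best recorded point is a minimizer.

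Each round takes constant time. Indeed, parametrize the line of a piece by arc length $t$ from the point nearest to $y$. On the piece, $\phi=\alpha t+\beta+\sqrt{t^2+d^2}$ with $d>0$. The minimum is at an endpoint or, if $|\alpha|<1$, possibly at the stationary point $t=-\alpha d/\sqrt{1-\alpha^2}$. ∎

#### 2.1.2 Choosing tangent planes

The *tangent plane* of $F$ at $x$ is the affine function $y\mapsto F(x)+\nabla F(x)\cdot(y-x)$.

**Lemma 4 (Few tangent planes).** *Let $P$ be a polygon. Let $F\colon\mathbb R^2\to\mathbb R$ be convex, and differentiable with $\|\nabla F\|\le1$ at every point of $\partial P$. Using $\mathcal O(k)$ evaluations of $F$ and $\nabla F$ on $\partial P$, and $\mathcal O(k)$ further time, we can find $\mathcal O(k)$ tangent planes at points of $\partial P$ whose maximum $g$ satisfies*
$$g\le F\ \text{ on }\mathbb R^2,\qquad g\ge F-\frac{\operatorname{per}(P)}{k^2}\ \text{ on }\partial P.$$

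*Proof.* Cut the edges of $P$ into $m\le2k+1$ segments, each of length at most $\operatorname{per}(P)/k$. Call them $x_jx_{j+1}$, with indices modulo $m$. Let $u_j$ be the unit vector from $x_j$ toward $x_{j+1}$, and let $z_j=\nabla F(x_j)$.

Along segment $j$, the slope of $F$ is nondecreasing, and its total increase is $\Delta_j=(z_{j+1}-z_j)\cdot u_j\ge0$. Summation by parts gives
$$\sum_j\Delta_j=\sum_j z_j\cdot(u_{j-1}-u_j)\le\sum_j\|u_{j-1}-u_j\|\le2\pi,$$
because the boundary of a convex polygon turns through a total angle of $2\pi$.

Cut segment $j$ into $m_j=\lfloor k\Delta_j\rfloor+1$ equal parts, where the integer part is found by counting. Take the tangent plane at the start of each part. This gives at most $m+2\pi k=\mathcal O(k)$ planes, all lying below $F$ by convexity.

On a part of segment $j$, the function $F$ exceeds that part's plane by at most the length of the part times $\Delta_j$. This is at most
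$$\frac{\operatorname{per}(P)}{k\,m_j}\,\Delta_j\le\frac{\operatorname{per}(P)}{k^2}.\qquad∎$$

### 2.2 Algorithm for convex polygons

**Theorem 5.** *Given a disjoint instance whose regions are polygons $P_1,\dots,P_n$, we can compute in $\mathcal O(nk\log k)$ time a tour whose length exceeds the minimum by at most $\sum_i\operatorname{per}(P_i)/k^2$.*

*Proof.* Let $\delta_i=\operatorname{per}(P_i)/k^2$ and $F_0(y)=\|y-p_0\|$. For $i=1,\dots,n$, do the following.

1. Apply Lemma 4 to $F_{i-1}$ and $P_i$, obtaining $g_i$.
2. Apply the preprocessing of Lemma 3 to $F_i(y)=\min_{p\in P_i}\big(g_i(p)+\|p-y\|\big)$.

Since $P_i$ is disjoint from $P_{i-1}$ (or from $p_0$, when $i=1$), the convex function $F_{i-1}$ has unit gradient on $\partial P_i$ and can be evaluated there in $\mathcal O(\log k)$ time. Thus both lemmas apply, and each iteration takes $\mathcal O(k\log k)$ time.

To recover a tour, set $q_0=p_0$ and $q_{n+1}=p_{n+1}$. For $i=n,\dots,1$, use Lemma 3 to find a minimizer $q_i\in\partial P_i$ for $F_i(q_{i+1})$. Then
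$$F_i(q_{i+1})=g_i(q_i)+\|q_i-q_{i+1}\|\ge F_{i-1}(q_i)-\delta_i+\|q_i-q_{i+1}\|.$$
Summing over $i$ shows that this tour has length at most $F_n(p_{n+1})+\sum_i\delta_i$.

On the other hand, every tour $p_1,\dots,p_n$ of the polygons satisfies
$$F_i(p_{i+1})\le g_i(p_i)+\|p_i-p_{i+1}\|\le F_{i-1}(p_i)+\|p_i-p_{i+1}\|.$$
Summing again shows that $F_n(p_{n+1})$ is at most the length of that tour. ∎

## 3 Disks

Now let $R_1,\dots,R_n$ be disjoint disks. To avoid special cases at the ends, set $R_j=\{p_0\}$ for $j\le0$ and $R_j=\{p_{n+1}\}$ for $j\ge n+1$, regarded as disks of radius $0$.

Fix an optimal tour $(p_j^*)$, extended to all integers $j$. We may assume that $p_i^*\in\partial R_i$ for $1\le i\le n$. To arrange this, go through $i=1,\dots,n$ and move $p_i^*$ to the point where the segment from $p_{i-1}^*$ to $p_i^*$ first meets $R_i$. This does not lengthen the tour.

Write $L(u,v)=\sum_{j=u}^{v-1}\|p_j^*-p_{j+1}^*\|$ for the length of the part of the tour from index $u$ to index $v$.

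### 3.1 Techniques

#### 3.1.1 Packing

**Lemma 6 (Packing).** *For every integer $j$, we have $\min(r_{j-1},r_j,r_{j+1})\le7L(j-1,j+1)$.*

*Proof.* Call the minimum $r$ and put $L=L(j-1,j+1)$. We may assume $r>0$, so the three disks are disjoint. Shrink each of them toward its tour point until its radius is $r$.

Take $p_j^*$ as the origin, and let $x,y,z$ be the new centers. They have norm at most $r+L$ and are pairwise more than $2r$ apart. Therefore
$$12r^2\le\|x-y\|^2+\|y-z\|^2+\|z-x\|^2\le3\big(\|x\|^2+\|y\|^2+\|z\|^2\big)\le9(r+L)^2,$$
where the two sides of the middle inequality differ by $\|x+y+z\|^2$. Hence $L\ge(2/\sqrt3-1)r\ge r/7$. ∎

#### 3.1.2 Windows

**Lemma 7 (Windows).** *In $\mathcal O(n)$ time we can compute disks $W_1,\dots,W_n$, with radii $\rho_1,\dots,\rho_n$, such that each $p_i^*$ lies in the interior of $W_i$ and $\sum_i\rho_i\le2250\,OPT$.*

*Proof.* For each $i$, choose $u\in\{i-3,i-2,i-1\}$ and $v\in\{i+1,i+2,i+3\}$ so that $r_u$ and $r_v$ are smallest. Set
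$$a_i=r_u+r_v+\max_{u\le j\le v}\operatorname{dist}(c_u,R_j),$$
and let $W_i$ have center $c_u$ and radius $\rho_i=25a_i$. Note that $a_i>r_u$, because $c_u\notin R_i$.

*The window contains $p_i^*$.* Consider the path from $p_u^*$ to $p_v^*$ that visits each intermediate disk at its point nearest to $c_u$. This path has at most six links, and all its vertices lie within $2a_i$ of $c_u$. By optimality, $L(u,v)\le6\cdot4a_i$. Thus
$$\|p_i^*-c_u\|\le r_u+L(u,v)<25a_i.$$

*The windows are small.* For $u\le j\le v$, we have $\operatorname{dist}(c_u,R_j)\le\|c_u-p_j^*\|\le r_u+L(u,v)$. By Lemma 6,
$$a_i\le2r_u+r_v+L(u,v)\le14L(i-3,i-1)+7L(i+1,i+3)+L(u,v)\le15L(i-3,i+3).$$
Each link of the tour contributes to $L(i-3,i+3)$ for at most six values of $i$. Hence $\sum_i\rho_i\le25\cdot15\cdot6\,OPT=2250\,OPT$. ∎

### 3.2 Algorithm for disks

*Proof of Theorem 2.* Let $k$ be the smallest power of two with $k\ge200/\sqrt\epsilon$, and compute the windows of Lemma 7.

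The set $A_i=\partial R_i\cap W_i$ is an arc of positive length, possibly the whole circle, and it contains $p_i^*$. Divide $A_i$ into $k$ equal subarcs by repeated bisection. Let $P_i\subset R_i$ be the convex hull of their endpoints. This is a polygon with at most $k+1$ vertices.

The convex hull of $A_i$ lies in $W_i$, so its perimeter is at most $2\pi\rho_i$. Consequently, both the length of $A_i$ and $\operatorname{per}(P_i)$ are at most $2\pi\rho_i$.

Each subarc has central angle $\theta\le2\pi/k$ and length $r_i\theta\le2\pi\rho_i/k$. Every point of the subarc is therefore within distance
$$r_i\Big(1-\cos\frac\theta2\Big)\le\frac{r_i\theta\cdot\theta}{8}\le\frac{5\rho_i}{k^2}$$
of its chord. Moving each $p_i^*$ to the nearest point of $P_i$ thus gives a tour of the polygons of length at most $OPT+10\sum_i\rho_i/k^2$.

Apply Theorem 5 to $P_1,\dots,P_n$. Its output is also a tour of the disks, and has length at most
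$$OPT+\frac{10+2\pi}{k^2}\sum_i\rho_i\le OPT+\frac{40000}{k^2}\,OPT\le(1+\epsilon)OPT.$$
The total running time is $\mathcal O(nk\log k)=\mathcal O\big(\frac n{\sqrt\epsilon}\log\frac1\epsilon\big)$. ∎
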